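# A short proof of existence and exponential decay for the quantum drift-diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinaud proved that the nonlocal quantum drift-diffusion system on the circle has global weak solutions near equilibrium, and that they converge to equilibrium exponentially fast. We give a short, self-contained proof of the full theorem, with an explicit rate. It rests on one elementary inequality, Klein's inequality with a square-root remainder. The proof never inverts the map from potential to density, and it identifies the nonlocal closure relation by monotonicity.

## 1. Introduction

The quantum drift-diffusion model of Degond, Méhats and Ringhofer [3] on $\mathbb T=\mathbb R/\mathbb Z$ is
$$
\partial_t n+\big(n(A-V)'\big)'=0,\qquad -V''=n,\quad V(0)=V(1)=0,\qquad n(x)=e^{-(H+A)}(x,x).
$$
A prime denotes $\partial_x$. The Hamiltonian is $H=H_0+U$, where $H_0=-\partial_x^2$ on $H^2(\mathbb T)$ and $U\in L^\infty$ is an external potential (called $V_0$ in [14]).

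### Notation

All potentials are real. We write $\|\cdot\|_p$ for the $L^p$ norm, $H^{\pm1}=H^{\pm1}(\mathbb T)$, and $H^1_0=\{v\in H^1:v(0)=0\}$. The bracket $(\cdot,\cdot)$ is the $L^2$ product or a duality pairing extending it. The trace class is $\mathcal J_1$ and the Hilbert–Schmidt class is $\mathcal J_2$.

For $n\in L^1$, the Poisson potential $V[n]\in H_0^1$ is defined by $(V[n]',\varphi')=(n,\varphi)$ for all $\varphi\in H^1_0$. It is linear in $n$, and $\|V[n]'\|_2\le\|n\|_1$.

A *state* is an operator $\varrho=\sum_p a_p|\phi_p\rangle\langle\phi_p|$, with $a_p\ge0$ and $(\phi_p)$ an orthonormal basis of $L^2$, such that
$$
\|\varrho\|_{\mathcal E}:=\operatorname{Tr}\varrho+K(\varrho)<\infty,\qquad K(\varrho):=\sum_{a_p>0}a_p\|\phi_p'\|_2^2 .
$$
The set of states is $\mathcal E_+$. The density of $\varrho$ is $n_\varrho=\sum_p a_p|\phi_p|^2$. Its free energy is
$$
F(\varrho)=G(\varrho)+\tfrac12\|V[n_\varrho]'\|_2^2,\qquad G(\varrho)=\operatorname{Tr}(\varrho\log\varrho-\varrho)+K(\varrho)+(U,n_\varrho).
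$$
The relative entropy is $S(\varrho,\sigma)=\operatorname{Tr}\varrho(\log\varrho-\log\sigma)$. The free energy of a density is
$$
\mathcal F(n)=\inf\{F(\varrho):\varrho\in\mathcal E_+,\ n_\varrho=n\}.
$$
This infimum is attained whenever it is finite (Lemma 2). In [14] it is written as $-(A+1,n)+\frac12\|V[n]'\|_2^2$, which is the value of $F$ at a minimizer $e^{-(H+A)}$.

For $B\in L^\infty$, the Gibbs state, its density and its trace are
$$
\gamma_B=e^{-(H+B)},\qquad N(B)=n_{\gamma_B},\qquad Z(B)=\operatorname{Tr}\gamma_B .
$$
Fix a mass $M>0$. The equilibrium $\varrho_\infty$ is the unique minimizer of $F$ among states of trace $M$. Its density $n_\infty$ is continuous and strictly positive (Lemma 5).

### The theorem

**Theorem 1.** *There is $\delta>0$, depending only on $U$ and $M$, with the following property. Let $n_0\in H^1$ have mass $M$, let $\varrho_0$ minimize $F$ among states with density $n_0$, and assume*
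$$
\Sigma[n_0]:=S(\varrho_0,\varrho_\infty)+\tfrac12\|V[n_0-n_\infty]'\|_2^2\le\delta .
$$
*Then there is a triple $(n,A,V)$ on $[0,\infty)$, with $V=V[n]$ and $n(t)=N(A(t))$ for a.e. $t$, such that the following hold for every $T>0$.*

**(a)** *We have $n\in L^\infty(0,T;H^1)$, $\partial_tn\in L^2(0,T;H^{-1})$, $A\in L^2(0,T;H^1)$ and $V\in L^\infty(0,T;H_0^1)$. For all $\varphi\in C^1([0,T];H^1)$ with $\varphi(T)=0$,*
$$
\int_0^T(n,\partial_t\varphi)\,dt+(n_0,\varphi(0))+\int_0^T\big(n(A-V)',\varphi'\big)\,dt=0 .
$$

**(b)** *The operator $\varrho=e^{-(H+A)}$ satisfies $\varrho\in L^\infty(0,T;\mathcal E_+)$ and $H_0\varrho H_0\in L^2(0,T;\mathcal J_1)$.*

**(c)** *The function $t\mapsto\mathcal F(n(t))$ is absolutely continuous on $[0,T]$, and*
$$
\frac{d}{dt}\mathcal F(n(t))=-\int_{\mathbb T}n\,|(A-V)'|^2dx\qquad\text{for a.e. }t .
$$

**(d)** *With $\mu=4M^{-1}\min n_\infty$, for all $t\ge0$,*
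$$
0\le \mathcal F(n(t))-\mathcal F(n_\infty)\le\big(\mathcal F(n_0)-\mathcal F(n_\infty)\big)e^{-\mu t}.
$$

### Previous work

Apart from the explicit value of $\mu$, this is Pinaud's theorem [14, Theorem 3.1]. His proof is the only one of the full statement that I know. It starts from the time discretization of Gallego and Méhats [4] and from Nier's construction of the equilibrium [13].

Its most delicate part is the passage to the limit in $n=N(A)$, because the approximate potentials converge only weakly in time. For this it uses the solution of the inverse problem $n\mapsto A$, with a representation formula and an $L^2$ estimate for $A$ [9, 10]. It then proves convergence of the density operators and of each term of that formula. Other parts of the proof use a weighted Klein inequality and an approximation theorem from [6], bounds of Lieb–Thirring type, and the Araki–Lieb–Thirring inequality.

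Matthes and Rott [7] gave a different construction, by spatial discretization and a quantitative comparison of discrete and continuous Gibbs states. It allows large positive data, up to the first time the density vanishes, but it omits both $U$ and $V$. The recent theory in [8] concerns the local fourth-order equation that shares the model's name.

### What is new

The contribution is the proof, which invokes none of these results. The simplifications are as follows.

- The closure relation follows in a few lines from monotonicity of $-N$ (Step 3). This removes the inverse problem, the representation formula and the limits of its terms.
- One inequality (Lemma 3) gives this monotonicity, the differentiability of $Z$, the energy estimates, the lower bound on $n$ and the decay rate.
- The bound on $H_0\varrho H_0$, which occupies the appendix of [14], follows from one integration by parts (Step 6). It is no longer needed to construct the solution.

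Several ideas are borrowed, and are reproved below. The time step and its variational form come from [4]. From [14] come positivity through small energy, the two-sided convexity argument for (c), and the entropy–dissipation strategy for (d). The monotonicity argument is Minty's [12], as used for parabolic equations by Alt and Luckhaus [1]. The convex duality between densities and potentials is familiar from thermal density functional theory [11, 15].

We use only textbook tools: the spectral theorem, the min–max principle, weak compactness, and the theorems of Rellich and Arzelà–Ascoli. We also use that $H^1$ is an algebra, compactly embedded in $C(\mathbb T)$, with
$$
\|f\|_\infty^2\le2\|f\|_2\|f\|_{H^1},\qquad \|f\|_2^2\le\|f\|_{H^{-1}}\|f\|_{H^1}.\tag{1}
$$
Constants $C$ depend only on $U$ and $M$.

## 2. Elementary facts about states

The operator $\sqrt\varrho$ has the kernel $\kappa(x,y)=\sum_p\sqrt{a_p}\,\phi_p(x)\overline{\phi_p(y)}$. By Parseval's identity,
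$$
\sqrt{n_\varrho(x)}=\|\kappa(x,\cdot)\|_2,\qquad \|\nabla\kappa\|_{L^2(\mathbb T^2)}^2=2K(\varrho).\tag{2}
$$

**Lemma 2.** *Every state of trace $M$ has finite free energy and satisfies*
$$
\|\sqrt{n_\varrho}\|_{H^1}^2\le\|\varrho\|_{\mathcal E},\qquad \sum_p\sqrt{a_p}\le C\|\varrho\|_{\mathcal E}^{1/2},\qquad \|\varrho\|_{\mathcal E}\le2F(\varrho)+C.\tag{3}
$$
*On densities of mass $M$, the functional $\mathcal F$ is lower semicontinuous in $L^1$, and its defining infimum is attained when finite.*

*Proof.* Cauchy–Schwarz gives $|(\sqrt{n_\varrho})'|^2\le\sum_p a_p|\phi_p'|^2$, as in [5]. This proves the first bound. With $e_k=e^{2\pi ikx}$ and $w_k=1+4\pi^2k^2$,
$$
\operatorname{Tr}\sqrt\varrho\le\sum_k\|\sqrt\varrho\,e_k\|_2\le\Big(\sum_k w_k^{-1}\Big)^{1/2}\Big(\sum_k w_k\|\sqrt\varrho\,e_k\|_2^2\Big)^{1/2}=C\|\varrho\|_{\mathcal E}^{1/2}.
$$
Since $|a\log a-a|\le Ca^{3/4}\le C\sqrt a$ on $[0,M]$, the entropy is finite and $F(\varrho)\ge\|\varrho\|_{\mathcal E}-C\|\varrho\|_{\mathcal E}^{1/2}-C$. The third bound follows.

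Now let $\varrho_j$ be states of trace $M$ with $n_{\varrho_j}\to n$ in $L^1$ and $F(\varrho_j)\to L<\infty$. For both remaining claims, it suffices to find a state $\varrho$ with density $n$ and $F(\varrho)\le L$.

By (2) and (3), the kernels of $\sqrt{\varrho_j}$ are bounded in $H^1(\mathbb T^2)$. A subsequence converges weakly there and strongly in $L^2(\mathbb T^2)$. The limit is the kernel of a nonnegative operator, which we call $\sqrt\varrho$. By (2), $n_\varrho=n$ and $K(\varrho)\le\liminf K(\varrho_j)$.

The $p$-th largest eigenvalue of $\varrho_j$ converges to that of $\varrho$, and it is $O(p^{-2})$ uniformly in $j$ by (3). So the entropies converge by dominated convergence. The two potential terms are continuous in $n\in L^1$. Hence $F(\varrho)\le L$. ∎

**Gibbs states.** For $B\in L^\infty$, let $(\psi_q)$ be a real orthonormal eigenbasis of $H+B$, with eigenvalues $\lambda_q$, and put $b_q=e^{-\lambda_q}$. By min–max, the $\lambda_q$ differ from the eigenvalues of $H_0$ by at most $\|U+B\|_\infty$. Also $\|\psi_q'\|_2^2\le\lambda_q+\|U+B\|_\infty$. Thus $\gamma_B$ is a state, and the series $N(B)=\sum_q b_q\psi_q^2$ converges uniformly.

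The $\psi_q$ span a dense subspace of $H^1$, so they have no common zero. Therefore $N(B)$ is continuous and strictly positive.

Min–max also gives $e^{-\sup B}Z(0)\le Z(B)\le e^{-\inf B}Z(0)$. So $Z$ is bounded on bounded subsets of $L^\infty$, and $\log(Z(0)/Z(B))$ lies between $\inf B$ and $\sup B$. (The lattice version of this observation appears in [7].) In particular,
$$
\Big\|B-\log\frac{Z(0)}{Z(B)}\Big\|_\infty\le\|B'\|_2\qquad\text{for }B\in H^1.\tag{4}
$$

## 3. The basic inequality

Put $d(n,m)=\|\sqrt n-\sqrt m\|_2$. For a state $\varrho$ and $B\in L^\infty$, put
$$
R(\varrho,B)=G(\varrho)+(B,n_\varrho)+Z(B).
$$
The first inequality below is a known form of Klein's inequality; see for example [2].

**Lemma 3.** *We have $R(\varrho,B)=S(\varrho,\gamma_B)-\operatorname{Tr}\varrho+Z(B)$, so that $R(\gamma_B,B)=0$. Moreover,*
$$
R(\varrho,B)\ \ge\ \|\sqrt\varrho-\sqrt{\gamma_B}\|_{\mathcal J_2}^2\ \ge\ d(n_\varrho,N(B))^2.\tag{5}
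$$

*Proof.* The numbers $c_{pq}=|(\phi_p,\psi_q)|^2$ sum to $1$ in each index. Expanding the quadratic form of $H+B$ in its eigenbasis gives $K(\varrho)+(U+B,n_\varrho)=\sum_{p,q}c_{pq}a_p\lambda_q$. This sum converges absolutely because the $\lambda_q$ are bounded below. Hence
$$
R(\varrho,B)=\sum_{p,q}c_{pq}\Big(a_p\log\frac{a_p}{b_q}-a_p+b_q\Big),
$$
which is the stated identity.

Applying $\log x\ge1-1/x$ at $x=\sqrt{a/b}$ gives $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$. Since
$$
c_{pq}\big(\sqrt{a_p}-\sqrt{b_q}\big)^2=\big|\big(\phi_p,(\sqrt\varrho-\sqrt{\gamma_B})\psi_q\big)\big|^2,
$$
summing gives the first inequality. The second follows from the first formula in (2) and the triangle inequality in $L^2(dy)$. ∎

**Corollary 4.** *Let $A,B\in L^\infty$, $m=N(A)$ and $u=V[m]-A$.*

**(i)** *We have $\mathcal F(m)=F(\gamma_A)=-(A+1,m)+\frac12\|V[m]'\|_2^2$. For every density $n$,*
$$
\mathcal F(n)\ge\mathcal F(m)+(u,n-m)+d(n,m)^2.\tag{6}
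$$

**(ii)** *The map $-N$ is monotone:*
$$
\big(B-A,\,N(A)-N(B)\big)\ge2\,d(N(A),N(B))^2.\tag{7}
$$

**(iii)** *The maps $A\mapsto N(A)\in L^1$ and $A\mapsto\sqrt{\gamma_A}\in\mathcal J_2$ are continuous on $L^\infty$. The function $Z$ is differentiable on $L^\infty$, with derivative $-N$.*

*Proof.* (i) The identity $R(\gamma_A,A)=0$ says that $G(\gamma_A)=-(A,m)-Z(A)$. Expanding the Poisson energy, we find for every state $\varrho$ with density $n$
$$
F(\varrho)-F(\gamma_A)-(u,n-m)=R(\varrho,A)+\tfrac12\|V[n-m]'\|_2^2.\tag{8}
$$
Apply (5) and take the infimum over $\varrho$. The case $n=m$ gives $\mathcal F(m)=F(\gamma_A)$, and the general case gives (6).

(ii) The same formula for $G(\gamma_A)$ gives $R(\gamma_A,B)=Z(B)-Z(A)+(B-A,N(A))$. Hence
$$
R(\gamma_A,B)+R(\gamma_B,A)=\big(B-A,\,N(A)-N(B)\big),\tag{9}
$$
and (5) gives (7).

(iii) The right side of (9) is at most $\|B-A\|_\infty(Z(A)+Z(B))$, which tends to $0$ as $B\to A$. By (5), both continuity claims follow. The right side of (9) is therefore $o(\|B-A\|_\infty)$. So is $R(\gamma_A,B)$, and this is the claimed differentiability. ∎

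## 4. One time step, and the equilibrium

**Lemma 5.** **(i)** *Let $\tau>0$, and let $m\in C(\mathbb T)$ be strictly positive with mass $M$. There is $A\in H^1$ such that $n=N(A)$ and $u=V[n]-A$ satisfy*
$$
(n-m,\varphi)+\tau(mu',\varphi')=0\qquad\text{for all }\varphi\in H^1.\tag{10}
$$
*In particular, $n$ is again continuous, strictly positive and of mass $M$.*

**(ii)** *The functional $F$ has a unique minimizer $\varrho_\infty$ among states of trace $M$. It equals $\gamma_{A_\infty}$ for some $A_\infty\in H^1$ such that $V[n_\infty]-A_\infty$ is constant. For every state of trace $M$,*
$$
F(\varrho)-F(\varrho_\infty)=S(\varrho,\varrho_\infty)+\tfrac12\|V[n_\varrho-n_\infty]'\|_2^2.\tag{11}
$$

*Proof.* (i) We minimize, over $(u,V)\in H^1\times H_0^1$,
$$
J(u,V)=\frac\tau2\int_{\mathbb T} m|u'|^2dx+\frac12\|V'\|_2^2+Z(V-u)-(m,u).
$$
Write $A=V-u$. By (4) and $\|V\|_\infty\le\|V'\|_2$,
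$$
-(m,u)=(m,A)-(m,V)\ge M\log\frac{Z(0)}{Z(A)}-M\|u'\|_2-2M\|V'\|_2 .
$$
The function $z-M\log z$ tends to $+\infty$ as $z\to0$ and as $z\to\infty$. So $\|u'\|_2$, $\|V'\|_2$ and $|\log Z(A)|$ are bounded along a minimizing sequence. By (4), the sequence is bounded in $H^1\times H_0^1$.

A subsequence converges weakly in this space, and uniformly. Since $Z$ is continuous on $L^\infty$, the limit is a minimizer. By Corollary 4(iii), variation in $V$ gives $V=V[N(A)]$, and variation in $u$ gives (10). Taking $\varphi=1$ shows that $n$ has mass $M$.

(ii) Repeat the minimization with $m\equiv M$ and with $u$ restricted to constants. This gives $A_\infty$ with $Z(A_\infty)=M$ and $V[N(A_\infty)]-A_\infty$ constant. Set $\varrho_\infty=\gamma_{A_\infty}$. Then (8) becomes (11). By (5), its right side is positive unless $\varrho=\varrho_\infty$. ∎

## 5. Proof of Theorem 1

Put
$$
E(n)=\mathcal F(n)-\mathcal F(n_\infty),\qquad \nu=\tfrac14\min n_\infty>0.
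$$
By (11), $\Sigma[n_0]=E(n_0)$.

### Step 1. Choice of $\delta$

Let $n$ have mass $M$ and satisfy $E(n)\le\delta\le1$. By (3), $\|\sqrt n\|_{H^1}\le C$. Apply (6) with $m=n_\infty$. Since $u$ is then constant, we get $d(n,n_\infty)^2\le E(n)$. Hence (1) gives
$$
\|\sqrt n-\sqrt{n_\infty}\|_\infty^2\le C\sqrt\delta .
$$
Fix $\delta$ so that the right side is at most $\nu$. Since $\sqrt{n_\infty}\ge2\sqrt\nu$, every such $n$ satisfies
$$
n\ge\nu,\qquad\|n\|_{H^1}\le C.\tag{12}
$$
In particular, this holds for $n_0$.

### Step 2. Approximation and compactness

Fix $\tau\in(0,1)$ and iterate Lemma 5(i), starting from $n_0$. For $k\ge1$ we obtain $A_k\in H^1$, $n_k=N(A_k)$ and $u_k=V[n_k]-A_k$ with
$$
n_k-n_{k-1}=\tau(n_{k-1}u_k')'.
$$
By (6),
$$
E(n_{k-1})-E(n_k)\ge(u_k,n_{k-1}-n_k)=\tau\int_{\mathbb T} n_{k-1}|u_k'|^2dx.\tag{13}
$$
Thus $0\le E(n_k)\le\delta$, and every $n_k$ satisfies (12). Summing (13), and using (4) with $Z(A_k)=M$, we get
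$$
\tau\sum_{k\ge1}\|u_k'\|_2^2\le\delta/\nu,\qquad\|A_k\|_{H^1}\le C(1+\|u_k'\|_2).\tag{14}
$$

On $((k-1)\tau,k\tau]$, set $(n^\tau,m^\tau,A^\tau,u^\tau)=(n_k,n_{k-1},A_k,u_k)$. Let $\tilde n^\tau$ be the piecewise affine interpolant with $\tilde n^\tau(k\tau)=n_k$. Then
$$
\partial_t\tilde n^\tau=\big(m^\tau(u^\tau)'\big)'.\tag{15}
$$
By (13) and the upper bound in (12), this is bounded in $L^2(0,\infty;H^{-1})$. So $\|\tilde n^\tau(t)-\tilde n^\tau(s)\|_{H^{-1}}\le C|t-s|^{1/2}$. The $H^1$ bound and (1) now give
$$
|\tilde n^\tau(t,x)-\tilde n^\tau(s,y)|\le C\big(|t-s|^{1/8}+|x-y|^{1/2}\big).
$$

By Arzelà–Ascoli, along a sequence $\tau\to0$, the functions $\tilde n^\tau$ converge locally uniformly on $[0,\infty)\times\mathbb T$ to a continuous function $n$. So do $n^\tau$ and $m^\tau$, which differ from $\tilde n^\tau$ by at most $C\tau^{1/8}$. We have $n(0)=n_0$. Each $n(t)$ has mass $M$ and, by Lemma 2, satisfies $E(n(t))\le\delta$. Hence it satisfies (12).

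By (14), along a further subsequence, $A^\tau\rightharpoonup A$ in $L^2(0,T;H^1)$ for every $T$. Put $V=V[n]$ and $u=V-A$. Then $u^\tau\rightharpoonup u$ in the same spaces, and (15) passes to the limit:
$$
\partial_tn=(nu')'\quad\text{in }L^2(0,T;H^{-1}).\tag{16}
$$
Integration by parts in time gives (a).

### Step 3. The closure relation

For $L>0$, let $I=\{t\le L:\|A(t)\|_\infty\le L\}$. On $I$, the map $t\mapsto N(A(t))\in L^1$ is bounded, and it is measurable by Corollary 4(iii). Since $n^\tau=N(A^\tau)$, inequality (7) gives
$$
2\int_I d\big(n^\tau,N(A)\big)^2dt\le\int_I\big(A-A^\tau,\ n^\tau-N(A)\big)\,dt .
$$
On the right, the first factor tends weakly to $0$ in $L^2(I;H^1)$. The second converges strongly in $L^2(I;L^1)$, hence in $L^2(I;H^{-1})$. So the right side tends to $0$, and $\int_I d(n,N(A))^2dt=0$. As $L$ is arbitrary, $n(t)=N(A(t))$ for a.e. $t$.

### Step 4. The energy identity

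Put $e(t)=E(n(t))$ and $D(t)=\int_{\mathbb T} n|u'|^2dx$. The function $e$ is bounded, and it is lower semicontinuous by Lemma 2. By Step 3 and (6),
$$
e(s)-e(t)\le\big(u(s),n(s)-n(t)\big)\qquad\text{for a.e. }s\text{ and every }t.\tag{17}
$$
Thus, for $h>0$ and a.e. $t$,
$$
\Big(u(t),\frac{n(t+h)-n(t)}h\Big)\le\frac{e(t+h)-e(t)}h\le\Big(u(t+h),\frac{n(t+h)-n(t)}h\Big).
$$
As $h\to0$, the difference quotients of $n$ tend to $\partial_tn$ in $L^2(0,T;H^{-1})$, and $u(\cdot+h)\to u$ in $L^2(0,T;H^1)$. Both outer terms therefore tend in $L^1(0,T)$ to $(u,\partial_tn)$, which equals $-D$ by (16). So $e$ agrees a.e. with a locally absolutely continuous function $\tilde e$ on $[0,\infty)$ whose derivative is $-D$.

It remains to check that $e(t)=\tilde e(t)$ at every $t\ge0$, including $t=0$. Lower semicontinuity gives $e(t)\le\tilde e(t)$. For the converse, average (17) over $s\in(t,t+h)$ and use Cauchy–Schwarz:
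$$
\frac1h\int_t^{t+h}\tilde e(s)\,ds-e(t)\le\|u\|_{L^2(t,t+h;H^1)}\,\|\partial_tn\|_{L^2(t,t+h;H^{-1})}\longrightarrow0 .
$$
This proves (c).

### Step 5. Exponential decay

Fix $t$ with $n(t)=N(A(t))$, and let $c$ be the midpoint of the range of $u(t)$. On the circle, $\|u-c\|_\infty\le\frac14\|u'\|_1\le\frac14\|u'\|_2$. Put $r=d(n(t),n_\infty)$. By Cauchy–Schwarz, $\|n-n_\infty\|_1\le2\sqrt M\,r$.

Apply (6) with base point $m=n(t)$ to the density $n_\infty$. The two masses agree, so
$$
e(t)\le(u-c,\,n-n_\infty)-r^2\le\frac{\sqrt M}2\|u'\|_2\,r-r^2\le\frac M{16}\|u'\|_2^2\le\frac M{16\nu}D(t).
$$
Since $16\nu/M=\mu$, part (c) gives $\frac{de}{dt}\le-\mu e$ a.e. This proves (d).

### Step 6. Regularity of the Gibbs state

Fix $t$ as in Step 5, and write $\varrho=\gamma_{A(t)}=\sum_q b_q|\psi_q\rangle\langle\psi_q|$. By Corollary 4(i), $F(\varrho)=\mathcal F(n(t))\le C$. So $\|\varrho\|_{\mathcal E}\le C$ by (3).

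Take the squared $L^2$ norm of the equation $-\psi_q''+A\psi_q=(\lambda_q-U)\psi_q$, and integrate the cross term by parts:
$$
\|\psi_q''\|_2^2+2\big((A\psi_q)',\psi_q'\big)+\|A\psi_q\|_2^2=\|(\lambda_q-U)\psi_q\|_2^2 .
$$
Since $H^1$ is an algebra,
$$
\|\psi_q''\|_2^2\le C(1+\lambda_q^2)+C\|A\|_{H^1}\|\psi_q\|_{H^1}^2 .
$$
Multiply by $b_q$ and sum. As $b_q=e^{-\lambda_q}\le M$, we have $b_q(1+\lambda_q^2)\le C\sqrt{b_q}$. Hence (3) gives
$$
\|H_0\varrho H_0\|_{\mathcal J_1}=\sum_qb_q\|\psi_q''\|_2^2\le C\big(1+\|A(t)\|_{H^1}\big),
$$
and the right side belongs to $L^2(0,T)$.

Finally, the Fourier matrix elements of $\varrho(t)$ are measurable in $t$ by Corollary 4(iii). The operators $\varrho$, $\sqrt{H_0}\varrho\sqrt{H_0}$ and $H_0\varrho H_0$ are trace-norm limits of their finite Fourier truncations, so they are measurable too. This proves (b), and with it Theorem 1. ∎

**Remark (large data).** Smallness is needed only for the lower bound in (12). Let $n_0\in H^1$ be any strictly positive density. The rank-one state $|\sqrt{n_0}\rangle\langle\sqrt{n_0}|$ shows that $\mathcal F(n_0)<\infty$. Estimates (3) and (13) still give the locally uniform convergence in Step 2, with constants depending on $n_0$.

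Let $T_*\in(0,\infty]$ be the first time at which the limit $n$ has a zero. For $T<T_*$ and small $\tau$, the functions $m^\tau$ have a common positive lower bound on $[0,T]$. The rest of Step 2 and Steps 3, 4 and 6 then apply. So the closure relation and (a)–(c) hold for every $T<T_*$. For weak solutions, this recovers the existence statement of [7, Theorem 1.3] and extends it to include both potentials.
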